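\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\dw}{\,d(\lambda^{p-2})}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal bounds on field concentration for transmission problems with arbitrarily many inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of a periodic composite can carry a strong field. Suppose that the conductivity lies between $K^{-1}$ and $K$ and that the mean field has unit length. For $t\ge t_0=K(K+1)/2$, the volume fraction on which the field is at least $t$ does not exceed $(K+1)^{-2}(t_0/t)^{2K/(K-1)}$. This holds in every dimension and for every geometry, and for each such $t$ the bound is approached by finitely many disjoint balls. For two isotropic phases and $t>K^2$ we also find the exact bound in each phase when the volume fraction and the effective conductivity are prescribed. The same method gives the optimal range of $L^q$ estimates for the inhomogeneous problem, and an ellipse containing the $L^q$ spectrum of the Neumann-Poincar\'e operator of every inclusion.
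\end{abstract}

\section{Introduction}

The field in a composite concentrates where inclusions come close to each other. For two disks this is understood in detail \cite{AKL, DL}. Ji and Kang \cite{JK} derived the estimates from the spectrum of the Neumann-Poincar\'e (NP) operator. They also found that the gradient stays bounded if one disk conducts better than the background and the other worse; the same is true of higher derivatives \cite{DY}. For finitely many smooth inclusions of finite contrast, the gradient is bounded independently of their distances \cite{LN, LV} (see \cite{DY2} for a survey). That bound depends, however, on the number, sizes and shapes of the inclusions. The dependence is real, because small inclusions can amplify a field already amplified by larger ones. When the geometry is not known, the question is therefore \emph{how large a part of the material can be exposed to a field of given strength}. In this paper we answer it exactly, in all dimensions, for all strengths above an explicit threshold.

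Let $n\ge2$ and $K>1$. The conductivity is a measurable, real symmetric matrix field $A$ with
\begin{equation}\label{ell}
K^{-1}I\le A\le KI .
\end{equation}
Every medium of contrast $K^2$ has this form after multiplication by a constant. Let $\Tbb^n=\Rbb^n/\mathbb Z^n$, and write $\la\cdot\ra$ for the mean over $\Tbb^n$ and $|\cdot|$ for Lebesgue measure. Given a unit vector $e$, the homogeneous problem is
\begin{equation}\label{HP}
\nabla\cdot A\nabla u=0,\qquad u-e\cdot x\in H^1(\Tbb^n),
\end{equation}
with $A$ periodic. The field, the current and the effective conductivity in the direction $e$ are
$$
E=\nabla u,\qquad J=AE,\qquad s=\la E\cdot J\ra=e\cdot\la J\ra .
$$
Throughout the paper we put
\begin{equation}\label{const}
p=\frac{2K}{K-1},\qquad \kappa=\frac{K-1}{K+1}=\frac1{p-1},\qquad s_0=\frac{K+1}{2},\qquad t_0=Ks_0 .
\end{equation}

\begin{theorem}\label{thm1}
For every $A$ satisfying \eqref{ell} and every $t\ge t_0$, the solution of \eqref{HP} satisfies
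\begin{equation}\label{est1}
\big|\{x\in\Tbb^n:|E(x)|\ge t\}\big|\le\frac1{(K+1)^2}\Big(\frac{t_0}{t}\Big)^{p}.
\end{equation}
The bound is optimal for each $n$, $K$ and $t\ge t_0$. It is the supremum of the left-hand side over scalar conductivities equal to $K$ on finitely many disjoint closed balls and to $K^{-1}$ elsewhere.
\end{theorem}

In practice one usually knows more than the contrast. Suppose that $A=\sigma I$, where $\sigma=K$ on a measurable set $D_+$ and $\sigma=K^{-1}$ on $D_-=\Tbb^n\setminus D_+$. The volume fraction $f=|D_+|$ determines $\la\sigma\ra$ and $\la\sigma^{-1}\ra$, and $s$ obeys the Wiener bounds. We assume that they are strict:
\begin{equation}\label{wiener}
\la\sigma^{-1}\ra^{-1}<s<\la\sigma\ra .
\end{equation}
(Otherwise $E$ or $J$ is constant, and $|E|\le K^2$.) In \eqref{Theta} below we define two numbers $\Theta_\pm(t)=\Theta_\pm(t;K,f,s)$ by a minimization over one real variable.

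\begin{theorem}\label{thm2}
Let $0<f<1$ and $s$ satisfy \eqref{wiener}, and let $t>K^2$. In every two-phase medium with volume fraction $f$ and effective conductivity $s$,
\begin{equation}\label{est2}
\big|\{x\in D_\pm:|E(x)|\ge t\}\big|\le\Theta_\pm(t).
\end{equation}
Each of the two bounds is optimal. There are media, with $D_+$ a finite union of disjoint closed balls, whose volume fractions and effective conductivities tend to $f$ and $s$ and for which the left-hand side tends to $\Theta_\pm(t)$. Moreover,
\begin{equation}\label{asym}
\lim_{t\to\infty}t^p\Theta_-(t)=\frac{K^pN}{K+1},\qquad \lim_{t\to\infty}t^p\Theta_+(t)=\frac{N}{K+1},
\end{equation}
where
\begin{equation}\label{Ndef}
N=\frac{2K}{(K-1)^2}\times
\begin{cases}
\big(s\la\sigma^{-1}\ra-1\big)\Big(\dfrac{K-s}{2(K-1)(1-f)}\Big)^{p-1} &\text{if } \dfrac{s-1}{s+1}\le\kappa(2f-1),\\[3mm]
\big(\la\sigma\ra-s\big)\Big(\dfrac{Ks-1}{2(K-1)f}\Big)^{p-1} &\text{if } \dfrac{s-1}{s+1}\ge\kappa(2f-1).
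\end{cases}
\end{equation}
\end{theorem}

These bounds do not depend on the dimension. We do not determine the optimal bounds for $t$ below the stated thresholds. The favorable effect of opposite signs found in \cite{JK} disappears when there are many inclusions: for balls of conductivities $k_1<1<k_2$ in a background of conductivity $1$, the estimate \eqref{est1} with $K^2=k_2/k_1$ is still optimal (section \ref{sec:opt}).

Let us compare with earlier work. Meyers \cite{Me} proved that $E\in L^q$ for some $q>2$. In the plane, $E$ belongs to weak $L^p$ by the theorem of Astala \cite{As}, as shown by Leonetti and Nesi \cite{LeN}; sharp integral inequalities for planar quasiconformal maps are in \cite{AIPS}. Milton \cite{Mi} proposed laminates of infinite rank as the worst isotropic media, and their optimality for the planar exponent was proved in \cite{AFS, Fa}. The same exponent was conjectured in higher dimensions \cite{IS}, where quasiconformal methods are not available. With the volume fraction prescribed, Lipton obtained optimal bounds for second moments \cite{Li1} and optimal \emph{lower} bounds for higher moments \cite{Li2}. To our knowledge, exact upper bounds for the distribution of the field were not known even in the plane. They do not follow from $L^q$ estimates.

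The method also applies to the inhomogeneous problem
\begin{equation}\label{IP}
\nabla\cdot A\nabla u=\nabla\cdot g\quad\text{in }\Rbb^n,\qquad\nabla u\in L^2(\Rbb^n).
\end{equation}
For $1<q<\infty$ let $q^*=\max\{q,q/(q-1)\}$.

\begin{theorem}\label{thm3}
Let $A$ satisfy \eqref{ell}. If $q^*<p$ and $g\in L^2\cap L^q$, the solution of \eqref{IP} satisfies
\begin{equation}\label{est3}
\|\nabla u\|_q\le\frac{p\,q^*}{2(p-q^*)}\|g\|_q .
\end{equation}
If $q^*\ge p$, no such estimate holds uniformly over finite unions of balls. Every $H^1_{\rm loc}$ solution of $\nabla\cdot A\nabla u=0$ in an open set has its gradient locally in weak $L^p$.
\end{theorem}

For a measurable set $D\subset\Rbb^n$, let $\Kcal_D$ be the NP operator in its volume form, defined in \eqref{NP}.

\begin{theorem}\label{thm4}
For every $D$, the spectrum of $\Kcal_D$ on $L^q(D;\Cbb^n)$ lies in the filled ellipse
$$
\Big\{\tfrac14(z+z^{-1}):\ 1\le|z|\le q^*-1\Big\},
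$$
whose foci are $\pm1/2$. If $q\neq2$, then at neither end of the major axis is there a resolvent bound that is uniform over finite unions of balls.
\end{theorem}

All four theorems rest on one integral inequality, Proposition \ref{prop:key}. It is proved by truncating the field with a vector-valued obstacle problem, a form of partial balayage \cite{GS}. The idea of using such a decomposition for singular integrals, with no loss of constants, is due to Ouyang, Spector and Stockdale \cite{OSS}, who treated the weak type of the Riesz transform. In the plane, Proposition \ref{prop:key} is the quasiconvexity of \v Sver\'ak's function conjectured in \cite{BM}; see \cite{AIPS, Gu} for related partial results. It implies the value $q^*-1$ for the norm of the Beurling-Ahlfors operator, conjectured in \cite{Iw, IM}. The step from \cite{OSS} to this inequality is short and may well have been taken independently. We therefore claim no priority for the inequality or for its direct $L^q$ consequences, though we prove them in full.

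The main results are Theorems \ref{thm1} and \ref{thm2}. To prove them we truncate $E$ and $J$ at two independent levels $\alpha$ and $\beta$. We then integrate the resulting inequalities along a curve in the $(\alpha,\beta)$ plane on which they become exact differentials in both phases at once. There is a one-parameter family of such curves, and the parameter is the Lagrange multiplier of the volume fraction. The same curves prescribe how to build the extremal media.

The paper is arranged as follows. Section \ref{sec:NP} introduces the operators, and section \ref{sec:trunc} contains the truncation inequality. In section \ref{sec:curves} we integrate it along the curves. The upper bounds in the theorems are proved in section \ref{sec:proofs}, and their optimality, together with \eqref{asym}, in section \ref{sec:opt}.

\section{The reflection operator and the NP operator}\label{sec:NP}

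\subsection{Conjugate pairs}

On $\Tbb^n$ or $\Rbb^n$, let $R$ be the Fourier multiplier on $\Cbb^n$-valued fields with symbol $2\xi\xi^T/|\xi|^2-I$; on $\Tbb^n$ the symbol is $0$ at $\xi=0$. For $\xi\ne0$ the symbol is a real symmetric orthogonal matrix. Although $R$ is nonlocal, $R\Delta$ is a differential operator:
\begin{equation}\label{local}
R\Delta v=2\nabla(\nabla\cdot v)-\Delta v .
\end{equation}
We call $Z,W\in L^2(\Tbb^n;\Cbb^n)$ a \emph{conjugate pair} if $W=\la W\ra+RZ$, or equivalently $Z=\la Z\ra+RW$. By Plancherel's theorem such a pair satisfies
\begin{equation}\label{null}
\la|Z|^2-|W|^2\ra=|\la Z\ra|^2-|\la W\ra|^2 .
\end{equation}
If $X$ is curl free and $Y$ is divergence free, then $RX=X-\la X\ra$ and $RY=\la Y\ra-Y$. Hence $(X+Y)/2$ and $(X-Y)/2$ form a conjugate pair. On $\Rbb^n$ the same relations hold without the means.

Suppose that $J=AE-g$, and let $Z=(E+J)/2$, $W=(E-J)/2$. With $\Gamma=(I-A)(I+A)^{-1}$ we have, pointwise,
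\begin{equation}\label{belt}
W=\Gamma Z+(I+A)^{-1}g,\qquad \|\Gamma\|\le\kappa,\qquad\|(I+A)^{-1}\|\le\frac K{K+1}.
\end{equation}
Consequently the functions $a=|Z|+|W|$ and $b=|Z|-|W|$ satisfy
\begin{equation}\label{ab}
|E|\le a,\qquad Kb\ge a-K|g| .
\end{equation}

\subsection{Neumann-Poincar\'e operator}

For $D\subset\Rbb^n$ define
\begin{equation}\label{NP}
\Kcal_D=-\tfrac12\chi_DR\chi_D=\chi_D\big(\tfrac12I-P\big)\chi_D ,
\end{equation}
where $P=(I+R)/2=\nabla\Delta^{-1}\nabla\cdot$ is the projection onto gradients. To see the relation with the usual NP operator $\Kcal^*_{\p D}$, let $D$ be bounded and Lipschitz. Let $\Scal$ be the single layer potential on $\p D$, normalized as in \cite{JK}, so that $\p_\nu\Scal[\varphi]|_-=(-\frac12I+\Kcal^*_{\p D})[\varphi]$. If $h=\nabla\Scal[\varphi]$ in $D$, then $P(\chi_Dh)=-\nabla\Scal[h\cdot\nu]$. Therefore
$$
\Kcal_D\nabla\Scal[\varphi]=\nabla\Scal\big[\Kcal^*_{\p D}[\varphi]\big]\quad\text{in }D.
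$$
For the conductivity $1+(k-1)\chi_D$, the problem \eqref{IP} reads $E+(k-1)P(\chi_DE)=Pg$. Its restriction to $D$ is
\begin{equation}\label{inteq}
\Big(\frac{k+1}{2(k-1)}I-\Kcal_D\Big)[\chi_DE]=\frac{\chi_DPg}{k-1}.
\end{equation}

\section{A truncation inequality}\label{sec:trunc}

\subsection{An obstacle problem}

We identify $\Cbb^n$ with $\Rbb^{2n}$ and use the real inner product.

\begin{lemma}\label{lem:obs}
Let $Z\in L^2(\Tbb^n;\Cbb^n)$ and $|\la Z\ra|<1$. There is $v\in H^2(\Tbb^n;\Cbb^n)$ such that $\tilde Z=Z+\Delta v$ and $\Omega=\{v\ne0\}$ have the following properties.
\begin{itemize}
\item[\rm(i)] $|\tilde Z|\le1$ a.e., and $|\tilde Z|=1$ a.e. in $\Omega$.
\item[\rm(ii)] $\nabla^2v=0$ a.e. outside $\Omega$.
\item[\rm(iii)] $\int_\Omega|Z|\ge|\Omega|$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the convex continuous functional $\la\frac12|\nabla v|^2+|v|-Z\cdot v\ra$ on $H^1$. By the Poincar\'e inequality it is at least
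$$
\tfrac12\|\nabla v\|_2^2-C\|Z\|_2\|\nabla v\|_2+(1-|\la Z\ra|)\,|\la v\ra| ,
$$
so it has a minimizer $v$. The one-sided derivative in the direction $\varphi\in H^1$ is nonnegative, that is,
$$
\la Z\cdot\varphi-\nabla v:\nabla\varphi\ra\le\int_\Omega\frac v{|v|}\cdot\varphi+\int_{\Tbb^n\setminus\Omega}|\varphi|\le\|\varphi\|_1 .
$$
Hence the distribution $\tilde Z$ is a function with $|\tilde Z|\le1$, and $v\in H^2$. The left-hand side equals $\la\tilde Z\cdot\varphi\ra$, and in this form the inequality extends to $\varphi\in L^1$. Taking $\pm\varphi$ supported in $\Omega$ gives $\tilde Z=v/|v|$ in $\Omega$. This proves (i).

The gradient of a Sobolev function vanishes a.e. on its zero set. Applying this to $v$ and then to $\nabla v$ gives (ii).

Let $\varphi_\delta=v(|v|^2+\delta)^{-1/2}$. Then $\nabla v:\nabla\varphi_\delta\ge0$, so $\la(Z-\tilde Z)\cdot\varphi_\delta\ra\ge0$. Letting $\delta\to0$ we obtain $\int_\Omega Z\cdot v/|v|\ge|\Omega|$, which implies (iii).
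\end{proof}

\subsection{The inequality and two consequences}

For $z,w\in\Cbb^n$ let
$$
M(z,w)=(|z|+|w|-1)_+\,(|z|-|w|-1).
$$

\begin{prop}\label{prop:key}
Every conjugate pair satisfies
\begin{equation}\label{key1}
\la M(Z,W)\ra\le(|\la Z\ra|-1)^2-|\la W\ra|^2 .
\end{equation}
If $|\la Z\ra|<1$, then also
\begin{equation}\label{key2}
\la M(Z,W)\ra\le0 .
\end{equation}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{MN}
M(z,w)\le|z|^2-|w|^2-2|z|+1 .
\end{equation}
Indeed, equality holds if $|z|+|w|>1$, and otherwise $M=0$ while the right-hand side is nonnegative. So \eqref{key1} follows from \eqref{null} and Jensen's inequality.

Suppose $|\la Z\ra|<1$. Take $v$, $\tilde Z$, $\Omega$ from Lemma \ref{lem:obs} and put $\tilde W=W+R\Delta v$. Then $\tilde Z,\tilde W$ is a conjugate pair with the same means as $Z,W$. By \eqref{local} and (ii), the two pairs agree a.e. outside $\Omega$. Hence \eqref{null} and (i) give
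$$
\int_\Omega(|Z|^2-|W|^2)=\int_\Omega(|\tilde Z|^2-|\tilde W|^2)\le|\Omega| .
$$
By \eqref{MN} and (iii), $\int_\Omega M(Z,W)\le|\Omega|-2|\Omega|+|\Omega|=0$. Outside $\Omega$ we have $|Z|=|\tilde Z|\le1$, and so $M(Z,W)\le0$ there.
\end{proof}

For $\alpha,\beta>0$ and $x,y\ge0$ define
$$
m_{\alpha,\beta}(x,y)=
\begin{cases}
0&\text{if }x\le\alpha\text{ and }y\le\beta,\\
(x-\alpha)(y-\beta)&\text{if }x\ge\alpha\text{ or }y\ge\beta .
\end{cases}
$$
The two expressions agree where both apply.

\begin{cor}\label{cor:two}
Let $E$ and $J$ come from \eqref{HP}. For all $\alpha,\beta>0$,
\begin{equation}\label{two1}
\alpha\beta\,\Big\la M\Big(\frac E{2\alpha}+\frac J{2\beta},\frac E{2\alpha}-\frac J{2\beta}\Big)\Big\ra\le m_{\alpha,\beta}(1,s).
\end{equation}
If $A=\sigma I$, this reads
\begin{equation}\label{two2}
\la m_{\alpha,\beta}(|E|,|J|)\ra\le m_{\alpha,\beta}(1,s).
\end{equation}
\end{cor}

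\begin{proof}
Let $Z,W$ be the arguments of $M$, and put $x=1/\alpha$, $y=s/\beta$. The right-hand side of \eqref{key1} is $xy-2|\la Z\ra|+1$. It is at most $(x-1)(y-1)$ because $2e\cdot\la Z\ra=x+y$. This proves \eqref{two1} if $x\ge1$ or $y\ge1$. Let $x,y\le1$. If $|\la Z\ra|<1$ we use \eqref{key2}, and otherwise $xy-2|\la Z\ra|+1\le xy-1\le0$.

If $J=\sigma E$, then $|Z|+|W|$ and $|Z|-|W|$ are the larger and the smaller of $|E|/\alpha$ and $|J|/\beta$. This gives \eqref{two2}.
\end{proof}

The next deduction is the one given for the plane in \cite{BM}.

\begin{cor}\label{cor:Lq}
On $\Tbb^n$ and on $\Rbb^n$, $\|RW\|_q\le(q^*-1)\|W\|_q$ for $1<q<\infty$.
\end{cor}

\begin{proof}
The case $q=2$ is clear, and by duality we may assume $q>2$. Let $W$ be smooth and periodic, $Z=RW$, $a=|Z|+|W|$ and $b=|Z|-|W|$. Since $\la Z\ra=0$, \eqref{key2} applied to $Z/\lambda,W/\lambda$ gives
\begin{equation}\label{zero}
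\la(a-\lambda)_+(b-\lambda)\ra\le0\qquad\text{for all }\lambda>0 .
\end{equation}
Integration against $\lambda^{q-3}d\lambda$ yields $\la(|Z|-(q-1)|W|)\,a^{q-1}\ra\le0$. We now use Burkholder's elementary inequality \cite{Bu}: for $x,y\ge0$ and $q\ge2$,
$$
x^q-(q-1)^qy^q\le q(1-1/q)^{q-1}\big(x-(q-1)y\big)(x+y)^{q-1}.
$$
It gives the assertion on $\Tbb^n$, and hence on tori of every period. On $\Rbb^n$, take $W$ with $\hat W\in C_c^\infty(\Rbb^n\setminus\{0\})$, periodize $W$ and $RW$, and let the period tend to infinity. Such $W$ are dense in $L^q$.
\end{proof}

\section{Integration along curves of levels}\label{sec:curves}

For $c\in\Rbb$ put $\lambda_c=(|c|/\kappa)^{1/p}$. For $\lambda>\lambda_c$ define
\begin{equation}\label{curve}
r(\lambda)=\frac c{\kappa\lambda^p}\in(-1,1),\qquad\alpha(\lambda)=\lambda(1-\kappa r),\qquad\beta(\lambda)=\lambda(1+\kappa r),
\end{equation}
and extend $\alpha,\beta$ to $\lambda=\lambda_c$ by continuity. From \eqref{const} we find
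\begin{equation}\label{ode}
\alpha'=1+r,\quad\beta'=1-r,\quad K\beta-\alpha=(K-1)\lambda\alpha',\quad K\alpha-\beta=(K-1)\lambda\beta' .
\end{equation}
In particular $\alpha$ and $\beta$ increase strictly, and $K^{-1}<\beta/\alpha<K$ for $\lambda>\lambda_c$.

\begin{lemma}\label{lem:exact}
For $x\ge0$ and $\Lambda>\lambda_c$,
$$
\int_{\lambda_c}^\Lambda(x-\alpha)_+(x-K\beta)\dw=\Big[\lambda^{p-2}(x-\alpha)_+^2\Big]_{\lambda=\lambda_c}^{\lambda=\Lambda}.
$$
The same holds with $\alpha$ and $\beta$ interchanged.
\end{lemma}

\begin{proof}
Since $2/(p-2)=K-1$, the derivative of $\lambda^{p-2}(x-\alpha)_+^2$ is
$$
(p-2)\lambda^{p-3}(x-\alpha)_+\big(x-\alpha-(K-1)\lambda\alpha'\big).
$$
By \eqref{ode} the last factor is $x-K\beta$. The other identity follows in the same way.
\end{proof}

\subsection{General conductivities}

Here we use only $c=0$, for which $\alpha=\beta=\lambda$ and $\lambda_c=0$.

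\begin{prop}\label{prop:gen}
If $A$ satisfies \eqref{ell} and $\Lambda\ge s_0$, then $\Lambda^{p-2}\la(|E|-\Lambda)_+^2\ra\le\kappa^2s_0^p$.
\end{prop}

\begin{proof}
By \eqref{ab} with $g=0$ and \eqref{two1} with $\alpha=\beta=\lambda$,
$$
\la(a-\lambda)_+(a-K\lambda)\ra\le K\la(a-\lambda)_+(b-\lambda)\ra\le Km_{\lambda,\lambda}(1,s).
$$
Lemma \ref{lem:exact} therefore gives
$$
\Lambda^{p-2}\la(a-\Lambda)_+^2\ra\le U(s):=K\int_0^\Lambda m_{\lambda,\lambda}(1,s)\dw .
$$
As a function of $s$, $m_{\lambda,\lambda}(1,s)$ is affine if $\lambda\le1$ and equals $(1-\lambda)(s-\lambda)_+$ if $\lambda>1$. Thus $U$ is concave. For $1\le s\le\Lambda$ we have $U(s)=\kappa(K-s)s^{p-1}$, so the left derivative of $U$ vanishes at $s_0\in(1,\Lambda]$. Hence $U\le U(s_0)=\kappa^2s_0^p$ everywhere. Finally, $|E|\le a$.
\end{proof}

\subsection{Two isotropic phases}

Fix $f$ and $s$ satisfying \eqref{wiener}, and put $\gamma=(1-\kappa)\lambda_c$. The curve \eqref{curve} starts at $(\gamma,K\gamma)$ if $c\ge0$ and at $(K\gamma,\gamma)$ if $c\le0$. We restrict $c$ to the interval
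$$
\mathcal I=(c_-,c_+),\qquad c_+=\kappa(1-\kappa)^{-p},\quad c_-=-s^pc_+ .
$$
This means that $\gamma<1$ if $c\ge0$, and $\gamma<s$ if $c\le0$. There is then a unique $\lambda_*>\lambda_c$ with
\begin{equation}\label{entry}
\min\{\alpha(\lambda_*)-1,\ \beta(\lambda_*)-s\}=0 .
\end{equation}
Define
\begin{gather*}
B(c)=\begin{cases}s-2\gamma s+\gamma^2\la\sigma\ra&\text{if }c\ge0,\\ s-2\gamma+\gamma^2\la\sigma^{-1}\ra&\text{if }c<0,\end{cases}\\
V(c)=K\lambda_c^{p-2}B(c)+K\int_{\lambda_c}^{\lambda_*}(1-\alpha)(s-\beta)\dw .
\end{gather*}
These numbers depend only on $c$, $K$, $f$ and $s$.

\begin{prop}\label{prop:two}
Consider a two-phase medium with data $f,s$. For $c\in\mathcal I$ let
$$
\Phi(\lambda)=\int_{D_-}(|E|-\alpha(\lambda))_+^2+\int_{D_+}(|J|-\beta(\lambda))_+^2 .
$$
Then $\Lambda^{p-2}\Phi(\Lambda)\le V(c)$ for every $\Lambda\ge\lambda_*$.
\end{prop}

\begin{proof}
Since $K^{-1}<\beta/\alpha<K$,
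$$
Km_{\alpha,\beta}(|E|,|J|)=
\begin{cases}
(|E|-\alpha)_+(|E|-K\beta)&\text{in }D_-,\\
(|J|-\beta)_+(|J|-K\alpha)&\text{in }D_+ .
\end{cases}
$$
Moreover, $m_{\alpha,\beta}(1,s)$ equals $(1-\alpha)(s-\beta)$ for $\lambda\le\lambda_*$ and vanishes for $\lambda\ge\lambda_*$. Integrating \eqref{two2} along the curve and using Lemma \ref{lem:exact}, we obtain
$$
\Lambda^{p-2}\Phi(\Lambda)-\lambda_c^{p-2}\Phi(\lambda_c)\le K\int_{\lambda_c}^{\lambda_*}(1-\alpha)(s-\beta)\dw .
$$
It remains to show that
\begin{equation}\label{base}
\Phi(\lambda_c)\le KB(c).
\end{equation}
If $c\ge0$, then $\Phi(\lambda_c)=K\la\sigma(|E|-\gamma)_+^2\ra\le K\la\sigma|E-\gamma e|^2\ra=KB(c)$. If $c<0$, then $\Phi(\lambda_c)=K\la\sigma^{-1}(|J|-\gamma)_+^2\ra\le K\la\sigma^{-1}|J-\gamma e|^2\ra=KB(c)$.
\end{proof}

Let $t>K^2$. By \eqref{entry} we have $\beta(\lambda_*)<K$ and $\alpha(\lambda_*)<K^2$. So there are unique $\Lambda_\pm=\Lambda_\pm(c,t)>\lambda_*$ with
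\begin{equation}\label{exit}
\beta(\Lambda_-)=t/K,\qquad\alpha(\Lambda_+)=t .
\end{equation}
The bounds of Theorem \ref{thm2} are
\begin{equation}\label{Theta}
\Theta_-(t)=\inf_{c\in\mathcal I}\frac{V(c)}{\Lambda_-^{p-2}\,(t-\alpha(\Lambda_-))^2},\qquad
\Theta_+(t)=\inf_{c\in\mathcal I}\frac{V(c)}{\Lambda_+^{p-2}\,(Kt-\beta(\Lambda_+))^2}.
\end{equation}
The differences $t-\alpha(\Lambda_-)$ and $Kt-\beta(\Lambda_+)$ are positive by \eqref{ode}.

\section{Proofs of theorems}\label{sec:proofs}

Here we prove the upper bounds. The remaining assertions are proved in section \ref{sec:opt}.

\medskip
\noindent{\sl Proof of Theorem \ref{thm1}}.
Take $\Lambda=t/K\ge s_0$ in Proposition \ref{prop:gen}. Where $|E|\ge t$ we have $|E|-\Lambda\ge(K-1)\Lambda$. Hence
$$
|\{|E|\ge t\}|\le\frac{\kappa^2s_0^p}{(K-1)^2\Lambda^p}=\frac1{(K+1)^2}\Big(\frac{t_0}t\Big)^p,
$$
which is \eqref{est1}. \qed

\medskip
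\noindent{\sl Proof of Theorem \ref{thm2}}.
For each $c\in\mathcal I$,
\begin{align*}
\Phi(\Lambda_-)&\ge(t-\alpha(\Lambda_-))^2\,|D_-\cap\{|E|\ge t\}|,\\
\Phi(\Lambda_+)&\ge(Kt-\beta(\Lambda_+))^2\,|D_+\cap\{|E|\ge t\}| .
\end{align*}
So \eqref{est2} follows from Proposition \ref{prop:two}. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm3}}.
Let $E=\nabla u$ and $J=AE-g$. Then $Z=RW$, and \eqref{belt} becomes $(I-\Gamma R)W=(I+A)^{-1}g$. By Corollary \ref{cor:Lq}, the norm of $\Gamma R$ on $L^q$ is at most $(q^*-1)/(p-1)<1$. The Neumann series thus converges in both $L^2$ and $L^q$. Since $K/(K+1)=p/(2(p-1))$, we get
$$
\|W\|_q\le\frac p{2(p-q^*)}\|g\|_q .
$$
Now \eqref{est3} follows from $E=W+RW$. The same argument works on $\Tbb^n$ if $\la E\ra=\la J\ra=0$.

Next let $u$ be a local solution of the homogeneous equation. Take a cut-off function $\zeta$ supported in a small ball, regard the ball as a subset of $\Tbb^n$, and extend $A$ by $I$. The function $h=A\nabla u\cdot\nabla\zeta$ has mean zero, and $E=\nabla(\zeta u)$ satisfies $\nabla\cdot AE=\nabla\cdot g$ with
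$$
g=uA\nabla\zeta+\nabla\Delta^{-1}h+\text{const}.
$$
We choose the constant so that $J=AE-g$ has mean zero. If $\nabla u\in L^q_{\rm loc}$, then by the Sobolev embedding $g\in L^{q_1}$ for every finite $q_1$ with $1/q_1>1/q-1/n$. Starting from $q=2$ and applying the periodic estimate finitely many times, we find that $\nabla u\in L^q_{\rm loc}$ for all $q<p$, and that $g\in L^{q_1}$ for some $q_1>p$. In particular $\la|g|a^{p-1}\ra<\infty$.

Since $\la Z\ra=0$, \eqref{zero} holds. With \eqref{ab} it gives $\la(a-\lambda)_+(a-K\lambda)\ra\le K\la(a-\lambda)_+|g|\ra$. By Lemma \ref{lem:exact} with $c=0$,
$$
\Lambda^{p-2}\la(a-\Lambda)_+^2\ra\le K\kappa\la|g|a^{p-1}\ra\qquad\text{for all }\Lambda>0 .
$$
Hence $\Lambda^p|\{|E|\ge2\Lambda\}|$ is bounded. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm4}}.
Let $\varepsilon=1-2\chi_D$ and $T=\varepsilon R$ on $L^q(\Rbb^n;\Cbb^n)$. Then $T^{-1}=R\varepsilon$. By Corollary \ref{cor:Lq}, the spectrum of $T$ lies in the annulus $(q^*-1)^{-1}\le|z|\le q^*-1$. With respect to $L^q(D)\oplus L^q(\Rbb^n\setminus D)$ we have
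$$
\tfrac14(T+T^{-1})=\Kcal_D\oplus(-\Kcal_{\Rbb^n\setminus D}).
$$
The spectral mapping theorem gives the inclusion. \qed

\section{Optimality}\label{sec:opt}

We represent a field $xe$ and a current $ye$ by the point $(x,y)$. The two phases correspond to the rays $\ell_\pm=\{y=K^{\pm1}x,\ x>0\}$. A \emph{splitting} replaces an atom of a measure by two atoms on the same horizontal or vertical line, keeping the mass and the barycenter. These two operations are layering in series and in parallel. We call a probability measure $\nu$ \emph{admissible} if it is a weak limit of measures that are obtained from $\delta_{(1,s)}$ by finitely many splittings and are supported in one compact subset of $\ell_+\cup\ell_-$.

\begin{lemma}\label{lem:real}
Let $\nu$ be admissible. There are two-phase media, with $D_+$ a finite union of disjoint closed balls, such that the distribution of $(|E|,|J|)$ tends weakly to $\nu$, the volume fraction tends to $\nu(\ell_+)$, and the effective conductivity tends to $s$.
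\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $\nu=\sum\nu_i\delta_{(x_i,y_i)}$ is obtained by finitely many splittings. Let $e'\perp e$ be a unit vector, and let $F(x,y)$ be the $2\times n$ matrix with rows $xe$ and $ye'$. Horizontal and vertical segments are mapped by $F$ to rank-one segments, so the image of $\nu$ is a laminate of finite order. By \cite[Lemma 3.2]{MS}, for every small $\delta>0$ there is a Lipschitz map $\psi=(\psi^1,\psi^2)$ on the unit cube $Q$ with these properties: it equals the linear map $F(1,s)$ on $\p Q$, and $|\nabla\psi-F(x_i,y_i)|<\delta$ on a set $Q_i$ of measure $\nu_i$.

The fields
\begin{equation}\label{trial}
E^0=\nabla\psi^1,\qquad J^0=(\p_{e'}\psi^2)\,e-(\p_e\psi^2)\,e'
\end{equation}
extend periodically. The first is curl free with mean $e$, and the second is divergence free with mean $se$. On $Q_i$ they equal $x_ie$ and $y_ie$ up to $O(\delta)$.

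By Vitali's covering theorem there is a finite union $D_+$ of disjoint closed balls in $Q$ that differs from $\bigcup\{Q_i:(x_i,y_i)\in\ell_+\}$ by a set of measure less than $\delta$. For this medium, $J^0-\sigma E^0\to0$ in $L^q(Q)$ for every $q<\infty$ as $\delta\to0$. The true field satisfies
$$
\la\sigma|E-E^0|^2\ra=\la(J^0-\sigma E^0)\cdot(E-E^0)\ra .
$$
Hence $E-E^0\to0$ and $J-J^0\to0$ in $L^2$, and the assertions follow.
\end{proof}

The balls may equally be taken to form $D_-$. One may also approximate both phases by balls and give the remaining set, whose measure tends to zero, any conductivity in $[K^{-1},K]$. This justifies the remark on opposite signs in the introduction.

We now build the extremal measures. For $c=0$ they are staircase laminates of the kind used in \cite{AFS, Fa, Mi}. Fix $K^{-1}<s<K$, $c\in\mathcal I$ and a sign, and let $\Lambda=\Lambda_\pm\ge\lambda_*$ be given by \eqref{exit}. Put
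$$
P_+(\lambda)=(\beta/K,\beta)\in\ell_+,\qquad P_-(\lambda)=(\alpha,\alpha/K)\in\ell_-,
$$
and let $\alpha_*,\beta_*,r_*$ be the values of $\alpha,\beta,r$ at $\lambda_*$. The measure $\nu$ is formed in three steps.

\begin{itemize}
\item[(a)] If $\beta_*=s$, split $\delta_{(1,s)}$ horizontally between $P_+(\lambda_*)$ and $(\alpha_*,\beta_*)$. If $\alpha_*=1$, split it vertically between $P_-(\lambda_*)$ and $(\alpha_*,\beta_*)$. The mass at $(\alpha_*,\beta_*)$ is, respectively,
\begin{equation}\label{omega}
\omega=\frac{K-s}{K\alpha_*-s}\qquad\text{or}\qquad\omega=\frac{Ks-1}{K\beta_*-1}.
\end{equation}
If both cases occur, then $\omega=1$.

\item[(b)] Move this atom along the curve from $\lambda_*$ to $\Lambda$, with mass
$$
w(\lambda)=\omega\Big(\frac{\lambda_*}\lambda\Big)^p\frac{1-r_*^2}{1-r^2}.
$$
On the way deposit mass $\rho_\pm(\lambda)\,d\lambda$ at $P_\pm(\lambda)$, where
$$
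\rho_+=\frac{w\alpha'}{\alpha-\beta/K},\qquad\rho_-=\frac{w\beta'}{\beta-\alpha/K}.
$$
From \eqref{ode} and $r'=-pr/\lambda$ we get
\begin{equation}\label{rho}
\rho_\pm=\frac{pw}{2\lambda}\,\frac{1\pm r}{1\mp r}=-\frac d{d\lambda}\,\frac{w(1\pm r)}2 .
\end{equation}
In particular $w'=-\rho_+-\rho_-$, so mass is conserved.

\item[(c)] For the sign $-$, split the remaining atom horizontally between $(t,t/K)$ and $P_+(\Lambda)$. For the sign $+$, split it vertically between $(t,Kt)$ and $P_-(\Lambda)$. The mass placed at $(t,K^{\pm1}t)$ is
\begin{equation}\label{theta}
\theta_\pm=\frac{w(\Lambda)\,(1\pm r(\Lambda))}{(K+1)(1\mp\kappa r(\Lambda))}.
\end{equation}
\end{itemize}

This measure is admissible. Indeed, take a fine partition $(\lambda_i)$ of $[\lambda_*,\Lambda]$, and write $\alpha_i,\beta_i$ for the values at $\lambda_i$. Split $(\alpha_i,\beta_i)$ between $P_+(\lambda_i)$ and $(\alpha_{i+1},\beta_i)$, and then split the latter between $P_-(\lambda_{i+1})$ and $(\alpha_{i+1},\beta_{i+1})$. The fractions deposited are $(\rho_\pm/w)(\lambda_i)\,(\lambda_{i+1}-\lambda_i)$ up to second-order errors. So the resulting measures converge to the one described in (b).

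\begin{lemma}\label{lem:eq}
Suppose that $\nu(\ell_+)=f$. Then $\theta_\pm$ equals the corresponding quotient in \eqref{Theta}, evaluated at $c$.
\end{lemma}

\begin{proof}
Let $L$ be a linear combination of $1,x,y,xy$. The definition of $\rho_\pm$ gives
$$
\frac d{d\lambda}\big(wL(\alpha,\beta)\big)+\rho_+L(P_+)+\rho_-L(P_-)=0 .
$$
Splittings preserve the integral of $L$. Hence, for $\lambda\in[\lambda_*,\Lambda]$, the part of $\nu$ deposited after $\lambda$ (including step (c)) integrates $L$ to $w(\lambda)L(\alpha(\lambda),\beta(\lambda))$. Likewise $\int L\,d\nu=L(1,s)$.

We repeat the proof of Proposition \ref{prop:two} with $\nu$ in place of the distribution of $(|E|,|J|)$, and check that \eqref{two2} and \eqref{base} become equalities. Fix $\lambda\in(\lambda_c,\Lambda)$ and let $L=(x-\alpha(\lambda))(y-\beta(\lambda))$. If $\lambda<\lambda_*$, then $m_{\alpha,\beta}=L$ on the support of $\nu$ and at $(1,s)$. If $\lambda\ge\lambda_*$, then $m_{\alpha,\beta}=0$ on the part deposited before $\lambda$. On the rest $m_{\alpha,\beta}=L$, and its integral there is $wL(\alpha,\beta)=0$. In both cases $\int m_{\alpha,\beta}\,d\nu=m_{\alpha,\beta}(1,s)$.

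If $c\ge0$, then $x\ge\gamma$ on the support of $\nu$. With $\sigma=y/x$ we obtain
$$
\Phi(\lambda_c)=K\int(xy-2\gamma y+\gamma^2\sigma)\,d\nu=KB(c).
$$
If $c<0$, then $y\ge\gamma$ on the support, and the same computation applies with $x$ and $y$ interchanged.

Thus $\Lambda^{p-2}\Phi(\Lambda)=V(c)$. Only the atom at $(t,K^{\pm1}t)$ contributes to $\Phi(\Lambda)$, which proves the lemma.
\end{proof}

Lemma \ref{lem:real} gives weak convergence, so some care is needed at the level $t$. We apply it to the measures built with the same $c$ and with levels $t'>t$, and let $t'\to t$. The masses depend continuously on $t'$. A diagonal sequence of media then has data tending to $\nu(\ell_+)$ and $s$, and satisfies
\begin{equation}\label{lower}
\liminf|D_\pm\cap\{|E|\ge t\}|\ge\theta_\pm .
\end{equation}

\medskip
\noindent{\sl Optimality in Theorem \ref{thm1}}.
Take $c=0$, $s=s_0$ and the sign $-$. Then $\lambda_*=s_0$, $\omega=1/(K+1)$, and $\Lambda=t/K\ge\lambda_*$ for all $t\ge t_0$. By \eqref{theta}, $\theta_-=(K+1)^{-2}(t_0/t)^p$. The assertion follows from \eqref{lower}. \qed

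\medskip
\noindent{\sl Optimality in Theorem \ref{thm2}}.
Fix $s$, $t>K^2$ and the sign. The volume fraction $f(c)=\nu(\ell_+)$ is continuous on $\mathcal I$. By \eqref{rho}, with an error of at most $w(\Lambda)$,
\begin{equation}\label{fc}
1-f(c)\approx\frac{\omega(1-r_*)}2\ \text{ if }\beta_*=s,\qquad f(c)\approx\frac{\omega(1+r_*)}2\ \text{ if }\alpha_*=1 .
\end{equation}
As $c\to c_+$, we have $r_*\to1$ and $(\alpha_*,\beta_*)\to(1,K)$. As $c\to c_-$, we have $r_*\to-1$ and $(\alpha_*,\beta_*)\to(Ks,s)$. In both cases $|r(\Lambda)|$ stays away from $1$ because $t>K^2$, so $w(\Lambda)\to0$. By \eqref{omega} the two limits of $f(c)$ are
$$
\frac{Ks-1}{K^2-1}\qquad\text{and}\qquad1-\frac{K-s}{(K^2-1)s}.
$$
These are the volume fractions for which $\la\sigma\ra=s$ and $\la\sigma^{-1}\ra=1/s$. By \eqref{wiener}, $f$ lies strictly between them, so $f(c)=f$ for some $c\in\mathcal I$.

For this $c$, Lemma \ref{lem:eq} gives $\theta_\pm\ge\Theta_\pm(t)$. On the other hand, each quotient in \eqref{Theta} is continuous in $(f,s)$. Applying \eqref{est2} to the media in \eqref{lower}, we get $\limsup|D_\pm\cap\{|E|\ge t\}|\le\Theta_\pm(t)$. Hence the limit exists and equals $\theta_\pm=\Theta_\pm(t)$.

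To prove \eqref{asym}, choose such a $c$ for each $t$ and let $t\to\infty$. Since $c$ and $\lambda_*$ are bounded, $r(\Lambda)\to0$, $w(\Lambda)\to0$, $\Lambda_-/t\to1/K$ and $\Lambda_+/t\to1$. By \eqref{theta} it suffices to show that $\omega(1-r_*^2)\lambda_*^p\to N$.

Along a sequence on which $\beta_*=s$, \eqref{ode} and \eqref{omega} give
$$
\omega(1-r_*)=\frac{K-s}{(K-1)\lambda_*},\qquad\lambda_*(1+r_*)=\frac{(K+1)s-2\lambda_*}{K-1}.
$$
By \eqref{fc}, $\omega(1-r_*)\to2(1-f)$, so $\lambda_*\to(K-s)/(2(K-1)(1-f))$. Since $K\la\sigma^{-1}\ra=1+(K^2-1)(1-f)$, the limit of $\omega(1-r_*^2)\lambda_*^p$ is the first expression in \eqref{Ndef}. The inequality $\alpha_*=2\lambda_*-s\ge1$ becomes, in the limit, the first condition in \eqref{Ndef}.

Along a sequence on which $\alpha_*=1$, we have instead
$$
\omega(1+r_*)=\frac{Ks-1}{(K-1)\lambda_*}\to2f,\qquad\lambda_*(1-r_*)=\frac{K+1-2\lambda_*}{K-1}.
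$$
These relations give the second expression, and $\beta_*=2\lambda_*-1\ge s$ gives the second condition. The two expressions agree when both conditions hold. This proves \eqref{asym}. \qed

\medskip
\noindent{\sl Optimality in Theorems \ref{thm3} and \ref{thm4}}.
The solution operator $g\mapsto\nabla u$ and the operator $\Kcal_D$ are self-adjoint, so we may assume $q>2$. Let $q\ge p$, and let $\nu$ be the measure used for Theorem \ref{thm1}. By \eqref{rho},
$$
\int x^q\,d\nu\ge\frac{p\,\omega s_0^p}2\int_{s_0}^{t/K}\lambda^{q-p-1}d\lambda\to\infty\qquad\text{as }t\to\infty .
$$
Take the maps $\psi$ from the proof of Lemma \ref{lem:real}. Extend them outside $Q$ by the linear map $F(1,s_0)$ times a fixed cut-off function equal to $1$ on $Q$. Define $E^0,J^0$ on $\Rbb^n$ by \eqref{trial}, and let $\sigma$ take its background value outside $Q$. Then $u=\psi^1$ solves \eqref{IP} with $g=\sigma E^0-J^0$. Outside $Q$, $g$ is a fixed bounded function with compact support, and inside $Q$ it is as small in $L^q$ as we please. Meanwhile $\|\nabla u\|_{L^q(Q)}^q$ is as close to $\int x^qd\nu$ as we please. So there is no uniform estimate $\|\nabla u\|_q\le C\|g\|_q$, whichever phase consists of balls.

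Finally, given $q>2$, choose $K$ so that $p=q$. The ends of the major axis are $\pm\frac14(\kappa+\kappa^{-1})$, which are the values of $(k+1)/(2(k-1))$ at $k=K^{\pm2}$. By \eqref{inteq}, a uniform resolvent bound at either end would give $\|\chi_DE\|_q\le C\|g\|_q$. Since $E=Pg-(k-1)P(\chi_DE)$, this would imply the estimate just excluded. \qed

\end{document}
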